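\documentclass{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\is}[2]{\langle #1\,|\,#2\rangle}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Scaling automorphisms and relative commutants]{Scaling automorphisms and relative commutants\\ for compact quantum groups}
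\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a compact quantum group which is not of Kac type. We prove that a given irreducible representation can occur in the Fourier series of an element implementing the scaling automorphism $\tau_t$ only if $t$ is a zero of a certain non-zero exponential polynomial, and we obtain a sharp inequality at all other times. We also show that the dual flow on $\LL^\infty(\GG)'\cap(\LL^\infty(\GG)\rtimes_\tau\RR)$ preserves a faithful normal state and has no singular continuous spectrum. Both results strengthen a recent theorem of Krajczok.
\end{abstract}

\maketitle

\section{Introduction}

A compact quantum group $\GG$ is of Kac type precisely when its scaling group $(\tau_t)_{t\in\RR}$ is trivial, or equivalently when the canonical positive operator $\rho_\pi$ equals $\I$ for every finite dimensional unitary representation $\pi$ \cite{NeshveyevTuset}. In all other cases one can ask how far the flow $\tau$ on $\LL^\infty(\GG)$ is from being inner. Krajczok and So{\l}tan \cite{KSExamples,KSInvariants} measured this with the group $T^\tau_{\Inn}(\GG)$ of times at which $\tau_t$ is inner. They conjectured that $T^\tau_{\Inn}(\GG)\neq\RR$ if $\GG$ is second countable and not of Kac type, and Krajczok proved this in \cite[Theorem A]{Krajczok}.

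For a flow, the group of inner times is only a part of a finer invariant: the relative commutant of the algebra in its crossed product, equipped with the dual flow. If this relative commutant is trivial, the flow is called \emph{strictly outer} \cite{Vaes}. Outer flows are strictly outer on full factors with separable predual \cite{MarrakchiVaes}, and so are outer trace preserving flows on factors with full Connes spectrum \cite[Theorem 6.17]{HoudayerMarrakchi}. In general the two invariants are far apart. For the modular group of a factor of type $\mathrm{III}_0$ the relative commutant carries the flow of weights \cite{ConnesTakesaki}, which can be any properly ergodic flow \cite{Krieger}, while the inner times are merely its eigenvalues.

In this work we locate the inner times of the scaling group and determine which spectral types are possible for its dual flow. We need no countability assumption, and it suffices to test $\tau_t$ on the coefficients of one representation $\pi$. For $\beta\in\Irr(\GG)$ let $p_\beta$ be the projection of $\LL^2(\GG)$ onto the span of coefficients of $\beta$. Right multiplication by an element of $\Pol(\GG)$ is bounded on $\LL^2(\GG)$, so we can put
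\[
\partial_t(\xi)=\Bigl(\sum_{j,k}\bigl\|U^\pi_{j,k}\,\xi-\xi\,\tau_t(U^\pi_{j,k})\bigr\|^2\Bigr)^{1/2}\qquad(\xi\in\LL^2(\GG),\ t\in\RR).
\]
By an \emph{exponential polynomial} we mean a finite linear combination of functions $z\mapsto\mu^z$, with $\mu$ in the subgroup of $\RR_{>0}$ generated by the eigenvalues of $\rho_\pi$.

\medskip
\textbf{Theorem A}. Let $\GG$ be a compact quantum group and $\pi$ a finite dimensional unitary representation with $\rho_\pi\neq\I$. For every $\beta\in\Irr(\GG)$ there is a non-zero exponential polynomial $F_\beta$ with the following property. If $t\in\RR$ and $F_\beta(it)\neq0$, then there is a constant $C$ such that
\begin{equation}\label{main}
\|p_\beta\xi\|^2\le C\,\|\xi\|\,\partial_t(\xi)\qquad(\xi\in\LL^2(\GG)).
\end{equation}

\medskip
The set $Z_\beta=\{t\in\RR\mid F_\beta(it)=0\}$ is closed and discrete. If the eigenvalues of $\rho_\pi$ are integer powers of one number, it is a finite union of arithmetic progressions. For a von Neumann subalgebra $\PP\subseteq\LL^\infty(\GG)$ write
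\[
I_t(\PP)=\{v\in\LL^\infty(\GG)\mid av=v\tau_t(a)\ \ (a\in\PP)\}.
\]
If $\PP$ contains the coefficients of $\pi$, then \eqref{main} gives $p_\beta I_t(\PP)=\{0\}$ for $t\notin Z_\beta$. In particular $\tau_t$ is properly outer for all $t\notin\bigcup_\beta Z_\beta$, and for second countable $\GG$ we recover \cite[Theorem A]{Krajczok}. The sets $Z_\beta$ must depend on $\beta$, since bicrossed products give examples with $T^\tau_{\Inn}(\GG)$ dense in $\RR$ \cite{KSExamples}.

As \eqref{main} also controls approximate intertwiners, it can be applied in the crossed product $\LL^\infty(\GG)\rtimes_\tau\RR$. We denote its canonical unitaries by $\lambda_t$ and the dual flow by $\theta$, so that $\theta_s(\lambda_t)=e^{ist}\lambda_t$.

\medskip
\textbf{Theorem B}. Let $\GG$ and $\pi$ be as in Theorem A, and let $\PP\subseteq\LL^\infty(\GG)$ be a von Neumann subalgebra containing the coefficients of $\pi$, e.g.~$\PP=\LL^\infty(\GG)$. Then $\N=\PP'\cap(\LL^\infty(\GG)\rtimes_\tau\RR)$ has a faithful normal $\theta$-invariant state $\phi$, and
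\[
\LL^2(\N,\phi)=\Bigl(\bigoplus_{t\in\RR}\overline{I_t(\PP)\lambda_t}\Bigr)\oplus\mc{K}_{\mathrm{ac}},
\]
where $\theta$ has absolutely continuous spectrum on $\mc{K}_{\mathrm{ac}}$.

\medskip
By the $\mathrm{III}_0$ examples above, neither the invariant state nor the absence of singular continuous spectrum could be deduced from the size of the group of inner times, even if this group is $\{0\}$.

Both theorems are optimal under their hypotheses: in Proposition \ref{example} we give an example with $\mc{K}_{\mathrm{ac}}\neq\{0\}$, in which the exponent of $\partial_t(\xi)$ in \eqref{main} cannot be raised. There $\PP$ is a proper subalgebra. For $\PP=\LL^\infty(\GG)$ one would like to know that $\mc{K}_{\mathrm{ac}}=\{0\}$, i.e.~that the relative commutant is generated by the spaces $I_t(\PP)\lambda_t$. We have neither proved nor disproved this in general. It does hold for products.

\medskip
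\textbf{Corollary C}. Let $\GG=\GG_1\times\GG_2$, where neither of the compact quantum groups $\GG_1,\GG_2$ is of Kac type. Then $\LL^\infty(\GG)'\cap(\LL^\infty(\GG)\rtimes_\tau\RR)$ is generated by the elements $(v_1\otimes v_2)\lambda_t$ with $t\in\RR$ and $v_n\in I_t(\LL^\infty(\GG_n))$. In particular, if $\LL^\infty(\GG)$ is a factor and $T^\tau_{\Inn}(\GG)=\{0\}$, then $\tau$ is strictly outer.

\medskip
The state $\phi$ is obtained by carrying out in the crossed product the computation from the proof of \cite[Proposition 2.1]{Krajczok}. Theorem A uses a different tool, a holomorphic family of twisted adjoint actions on $\Pol(\GG)$. For $q$-deformations these are sums of principal series modules of the Drinfeld double, whose duality and intertwiners are studied in \cite{Arano,VoigtYuncken}; we prove the facts we need directly. An element implementing $\tau_t$ yields an intertwiner between the parameters $1+it$ and $-1+it$. We show that for generic $t$ the image of such an intertwiner does not depend on the parameter. It can therefore be moved to the line $\re z=-\frac12$, where the action is a strict contraction because $\dim(\pi)<\dim_q(\pi)$.

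\section{Proof of Theorem A}

Our reference for compact quantum groups is \cite{NeshveyevTuset}. We regard $\mc{O}=\Pol(\GG)$ as a subspace of $\LL^2(\GG)$, with $\is{a}{b}=h(a^*b)$ for the Haar state $h$, and put $\mc{O}_\gamma=p_\gamma\mc{O}$ for $\gamma\in\Irr(\GG)$. Write $U=U^\pi$ in an orthonormal basis in which $\rho_\pi$ is diagonal with entries $\rho_j$, and let $d=\dim_q(\pi)=\sum_j\rho_j=\sum_j\rho_j^{-1}$. Since $\rho_\pi\neq\I$, we have
\[
\kappa=\dim(\pi)/d<1.
\]
The conjugate unitary representation is $\overline{U}_{j,k}=(\rho_j/\rho_k)^{1/2}U_{j,k}^*$. The letter $W$ will stand for $U$ or $\overline{U}$, and $\overline{W}$ for the other one. We put $\omega_j=\rho_j$ if $W=U$ and $\omega_j=\rho_j^{-1}$ if $W=\overline{U}$. Then
\begin{equation}\label{basic}
\tau_t(W_{j,k})=(\omega_j/\omega_k)^{it}W_{j,k},\qquad\sum_j\omega_jW_{j,l}W_{j,k}^*=\delta_{k,l}\,\omega_k\I,
\end{equation}
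and the modular property $h(W_{j,k}a)=\omega_j\omega_kh(aW_{j,k})$ gives
\begin{equation}\label{kms}
\is{\eta}{\xi W_{j,k}}=(\omega_j\omega_k)^{-1}\is{\eta W_{j,k}^*}{\xi}\qquad(\xi,\eta\in\LL^2(\GG)).
\end{equation}
For $z\in\CC$ define bounded operators on $\LL^2(\GG)$, which preserve $\mc{O}$, by
\[
T^W_{k,l}(z)\xi=\sum_j\omega_j^{z+1}\,W_{j,k}^*\,\xi\,W_{j,l}.
\]
By \eqref{kms} the adjoint maps $\eta$ to $\omega_l^{-1}\sum_j\omega_j^{\bar z}W_{j,k}\eta W_{j,l}^*$, that is
\begin{equation}\label{adjoint}
T^W_{k,l}(z)^*=(\omega_k/\omega_l)^{1/2}\,T^{\overline{W}}_{k,l}(-\bar z).
\end{equation}
Unitarity of $U$ gives $\sum_k\|T^U_{k,l}(z)\xi\|^2=\sum_j\rho_j^{2+2\re z}\|\xi U_{j,l}\|^2$, and together with \eqref{kms} it gives $\sum_l\rho_l\|\xi U_{j,l}\|^2=\rho_j^{-1}\|\xi\|^2$. Hence
\begin{equation}\label{norm}
\sum_{k,l}\tfrac{\rho_l}{d}\,\|T^U_{k,l}(z)\xi\|^2=\tfrac1d\Tr(\rho_\pi^{1+2\re z})\,\|\xi\|^2.
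\end{equation}
The factor on the right equals $1$ if $\re z=-1$, and $\kappa$ if $\re z=-\frac12$.

The algebraic part of the proof is contained in the following statement.

\begin{proposition}\label{prop}
Let $\beta\in\Irr(\GG)$. There is a non-zero exponential polynomial $F_\beta$ such that for every $t\in\RR$ with $F_\beta(it)\neq0$ one can find subspaces $E\subseteq\mc{O}_\beta$ and $E\subseteq V\subseteq\mc{O}$, a number $w$ with $\re w=-\frac12$ and an injective linear map $J\colon V\to\mc{O}$ with the following properties.
\begin{enumerate}
\item The space $V$ is invariant under all $p_\gamma$ and all $T^U_{k,l}(-1+it)$, and on $V$ we have
\[
Jp_\gamma=p_\gamma J,\qquad JT^U_{k,l}(-1+it)=T^U_{k,l}(w)J.
\]
\item For each $a\in\mc{O}_\beta\ominus E$ there is a constant $C$ such that $|\is{a}{\xi}|\le C\,\partial_t(\xi)$ for all $\xi\in\LL^2(\GG)$.
\end{enumerate}
\end{proposition}

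We postpone its proof and show first how it implies the theorem.

\begin{proof}[Proof of Theorem A]
Fix $t$ with $F_\beta(it)\neq0$, take $E,V,w,J$ from Proposition \ref{prop} and write $T_{k,l}=T^U_{k,l}(-1+it)$. For $s>0$ consider
\[
Q_s(\xi)=\inf_{v\in V}\bigl(\|\xi-v\|^2+s\|Jv\|^2\bigr)\qquad(\xi\in\LL^2(\GG)),
\]
a parallel sum in the sense of \cite{AndersonDuffin}. The space $V$ is the algebraic direct sum of the finite dimensional spaces $V_\gamma=p_\gamma V$, and $J$ restricts to injective maps $J_\gamma\colon V_\gamma\to\mc{O}_\gamma$. Minimising separately for each $\gamma$ we find that $Q_s(\xi)=\is{\xi}{f_s\xi}$, where the operator $0\le f_s\le\I$ equals $\I$ on $V^\perp$ and $sJ_\gamma^*J_\gamma(\I+sJ_\gamma^*J_\gamma)^{-1}$ on $V_\gamma$. Thus $f_1-f_\kappa$ is positive, and its restriction to $V_\beta$ is invertible. If $p$ denotes the projection onto $E\subseteq V_\beta$, there is therefore $c>0$ such that
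\begin{equation}\label{gap}
c\,\|p\xi\|^2\le Q_1(\xi)-Q_\kappa(\xi)\qquad(\xi\in\LL^2(\GG)).
\end{equation}
For $v\in V$ we can use $T_{k,l}v$ in the infimum defining $Q_1(T_{k,l}\xi)$. By property (1) and \eqref{norm},
\[
\sum_{k,l}\tfrac{\rho_l}{d}\,Q_1(T_{k,l}\xi)\le\sum_{k,l}\tfrac{\rho_l}{d}\bigl(\|T_{k,l}(\xi-v)\|^2+\|T^U_{k,l}(w)Jv\|^2\bigr)=\|\xi-v\|^2+\kappa\|Jv\|^2.
\]
Taking the infimum over $v$ we obtain
\begin{equation}\label{super}
\sum_{k,l}\tfrac{\rho_l}{d}\,Q_1(T_{k,l}\xi)\le Q_\kappa(\xi).
\end{equation}

Define $\eta,\zeta\in\bigoplus_{k,l}\LL^2(\GG)$ by $\eta_{k,l}=(\rho_l/d)^{1/2}\delta_{k,l}\rho_l^{it}\xi$ and $\zeta_{k,l}=(\rho_l/d)^{1/2}T_{k,l}\xi$. Both vectors have norm $\|\xi\|$. Since $U$ is unitary, $\rho_l\le d$ and
\[
\delta_{k,l}\rho_l^{it}\xi-T_{k,l}\xi=\rho_l^{it}\sum_jU_{j,k}^*\bigl(U_{j,l}\xi-\xi\tau_t(U_{j,l})\bigr),
\]
we have $\|\eta-\zeta\|\le\partial_t(\xi)$. Letting $f_1$ act diagonally, we conclude from \eqref{gap} and \eqref{super} that
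\[
c\,\|p\xi\|^2\le\is{\eta}{f_1\eta}-\is{\zeta}{f_1\zeta}\le2\|\xi\|\,\partial_t(\xi).
\]
Property (2), applied to an orthonormal basis of $\mc{O}_\beta\ominus E$, bounds $\|(p_\beta-p)\xi\|^2$ by a multiple of $\partial_t(\xi)^2$. As $\partial_t(\xi)$ is bounded by a multiple of $\|\xi\|$, inequality \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mc{D}$ be the universal unital $*$-algebra generated by pairwise orthogonal projections $e_\gamma$ $(\gamma\in\Irr(\GG))$ and elements $x^W_{k,l}$ satisfying $(x^W_{k,l})^*=(\omega_k/\omega_l)^{1/2}x^{\overline{W}}_{k,l}$. Here $U$ and $\overline{U}$ are treated as distinct labels. For $z\in\CC$, the formulas $\Pi_z(e_\gamma)=p_\gamma$ and $\Pi_z(x^W_{k,l})=T^W_{k,l}(z)$ define a representation of the algebra $\mc{D}$ on $\mc{O}$. By \eqref{adjoint},
\begin{equation}\label{duality}
\is{\Pi_z(x)a}{b}=\is{a}{\Pi_{-\bar z}(x^*)b}\qquad(x\in\mc{D},\ a,b\in\mc{O}).
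\end{equation}
For fixed $x$ and $a$, the function $z\mapsto\Pi_z(x)a$ takes values in a finite dimensional space and its coordinates are exponential polynomials. Let $\Pi^\beta_z$ be the resulting representation of $\mc{D}_\beta=e_\beta\mc{D}e_\beta$ on $\mc{O}_\beta$. It is a $*$-representation if $\re z=0$. Define $E(z)\subseteq\mc{O}_\beta$ as the sum of ranges of all linear maps $K\colon\mc{O}_\beta\to\mc{O}_\beta$ such that
\begin{equation}\label{intertwiner}
K\,\Pi^\beta_{z+1}(x)=\Pi^\beta_{z-1}(x)\,K\qquad(x\in\mc{D}_\beta).
\end{equation}
This subspace is invariant under $\Pi^\beta_{z-1}$.

Exponential polynomials form an integral domain $\mc{R}$, whose field of fractions $\mc{F}$ consists of meromorphic functions. We say that a property holds for \emph{generic} $z$ if it holds outside the zero set of a non-zero element of $\mc{R}$. Such points are dense in every vertical line. We will use the following observation twice.
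\begin{itemize}
\item[$(*)$] A homogeneous linear system with finitely many unknowns and coefficients in $\mc{R}$ has finitely many solutions with entries in $\mc{R}$, whose values at generic $z$ form a basis of solutions of the system evaluated at $z$.
\end{itemize}
The number of equations may be infinite. To see $(*)$, choose a basis of solutions over $\mc{F}$ and clear denominators. Then discard the zeros of a non-zero minor of maximal size of the system, and of one such minor of the basis.

\smallskip
\emph{Step 1. For generic $z$, the character of $\Pi^\beta_{z-1}|_{E(z)}$ does not depend on $z$.}

Apply $(*)$ to \eqref{intertwiner}. Among the columns of the resulting matrices choose a maximal family which is linearly independent over $\mc{F}$. These columns form a matrix $B(z)$, which has a left inverse $L(z)$ with entries in $\mc{F}$. For generic $z$ the matrix $B(z)$ is injective with range $E(z)$. Consequently, on one generic set and for all $x\in\mc{D}_\beta$, the meromorphic function
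\[
\chi_x(z)=\Tr\bigl(L(z)\,\Pi^\beta_{z-1}(x)\,B(z)\bigr)
\]
equals the trace of $\Pi^\beta_{z-1}(x)|_{E(z)}$. On this set $|\chi_x(z)|\le\dim(\mc{O}_\beta)\|\Pi^\beta_{z-1}(x)\|$. Hence $\chi_x$ is entire and bounded on every vertical strip.

Let $x=x^*$ and let $z$ be generic. If $\re z=1$, then $\Pi^\beta_{z-1}(x)$ is self-adjoint and $\chi_x(z)$ is real. If $\re z=-1$, then $\Pi^\beta_{z+1}(x)$ is self-adjoint. By \eqref{intertwiner}, the space $E(z)$ is then spanned by eigenvectors of $\Pi^\beta_{z-1}(x)$ with real eigenvalues, and again $\chi_x(z)$ is real. Schwarz reflection in these two lines gives
\[
\chi_x(2-\bar z)=\overline{\chi_x(z)}=\chi_x(-2-\bar z)\qquad(z\in\CC).
\]
So $\chi_x$ has period $4$. It is therefore bounded, and constant by Liouville's theorem. By linearity the same holds for every $x\in\mc{D}_\beta$.

\smallskip
\emph{Step 2. There are a representation $\Sigma$ of $\mc{D}_\beta$ on a finite dimensional space $E_0$ and linear maps $S(z)\colon E_0\to\mc{O}_\beta$ with entries in $\mc{R}$, such that}
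\begin{equation}\label{family}
S(z)\Sigma(x)=\Pi^\beta_{z-1}(x)S(z)\qquad(x\in\mc{D}_\beta,\ z\in\CC),
\end{equation}
\emph{and $S(z)$ is injective with range $E(z)$ for generic $z$.}

For generic $z$ with $\re z=1$, the restrictions $\Pi^\beta_{z-1}|_{E(z)}$ are finite dimensional $*$-representations with the same character, so they are all equivalent. Let $(E_0,\Sigma)$ be one of them. Apply $(*)$ to the system
\[
S\,\Sigma(x)=\Pi^\beta_{z-1}(x)\,S\quad(x\in\mc{D}_\beta),\qquad(\I-B(z)L(z))\,S=0,
\]
with denominators cleared. At a generic point of the line $\re z=1$ it has an injective solution. Hence some linear combination $S(z)$ of the solutions given by $(*)$ is injective at this point, and therefore for generic $z$. Its range is then contained in $E(z)$ and has the same dimension.

We let $F_\beta\in\mc{R}$ be a non-zero element such that $S(z)$ is injective with range $E(z)$ whenever $F_\beta(z)\neq0$.

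\smallskip
\emph{Step 3. Construction of $V$ and $J$.}

Define linear maps on the algebraic tensor product by
\[
\Gamma_z\colon\mc{D}e_\beta\otimes E_0\ni x\otimes\eta\longmapsto\Pi_{z-1}(x)S(z)\eta\in\mc{O}\qquad(z\in\CC).
\]
They intertwine left multiplication by $\mc{D}$ with $\Pi_{z-1}$. Let $\mc{N}$ be the space of all $u=\sum_nx_n\otimes\eta_n$ such that $\sum_n\Sigma(yx_n)\eta_n=0$ for every $y\in e_\beta\mc{D}$. For arbitrary $u=\sum_nx_n\otimes\eta_n$, equation \eqref{family} gives
\begin{equation}\label{corner}
\Pi_{z-1}(y)\Gamma_z(u)=S(z)\sum_n\Sigma(yx_n)\eta_n\qquad(y\in e_\beta\mc{D}).
\end{equation}
Thus $\ker\Gamma_z\subseteq\mc{N}$ if $F_\beta(z)\neq0$. Conversely, if $u\in\mc{N}$ and $\re z=1$, then \eqref{duality} and \eqref{corner} show that
\[
\|\Gamma_z(u)\|^2=\sum_n\is{S(z)\eta_n}{\Pi_{z-1}(x_n^*)\Gamma_z(u)}=0.
\]
Since $z\mapsto\Gamma_z(u)$ is entire, it vanishes identically. We conclude that $\ker\Gamma_z=\mc{N}$ whenever $F_\beta(z)\neq0$.

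Now let $F_\beta(it)\neq0$, and choose $w$ with $\re w=-\frac12$ and $F_\beta(w+1)\neq0$. Put $E=E(it)$, let $V$ be the range of $\Gamma_{it}$ and define $J(\Gamma_{it}(u))=\Gamma_{w+1}(u)$. Then $E=\Gamma_{it}(e_\beta\otimes E_0)\subseteq V$. The map $J$ is well defined and injective, and it intertwines $\Pi_{-1+it}|_V$ with $\Pi_w$. This proves (1).

\smallskip
\emph{Step 4. Proof of \textup{(2)}.}

Let $\mc{Y}\subseteq\mc{O}$ be spanned by the elements
\[
y=W_{j,k}^*\,b-\omega_j^{-1-it}\omega_k^{-1+it}\,b\,W_{j,k}^*\qquad(b\in\mc{O},\ W\in\{U,\overline{U}\}).
\]
By \eqref{kms}, such an element satisfies $\is{y}{\xi}=\is{b}{W_{j,k}\xi-\xi\tau_t(W_{j,k})}$. This is bounded by a multiple of $\partial_t(\xi)$. For $W=U$ the bound is clear, and for $W=\overline{U}$ it follows from the identity of matrices over $\LL^2(\GG)$
\[
U^*\xi-\xi\,\tau_t(U)^*=-U^*\bigl(U\xi-\xi\,\tau_t(U)\bigr)\tau_t(U)^*.
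\]
It is therefore enough to prove that $\mc{O}_\beta\ominus E(it)\subseteq\mc{Y}$, i.e.~that every linear functional $\varphi$ on $\mc{O}$ which vanishes on $\mc{Y}$ vanishes also on $\mc{O}_\beta\ominus E(it)$.

For such $\varphi$ and $b\in\mc{O}$, the definition of $\mc{Y}$ and \eqref{basic} give
\[
\sum_j\omega_j^{2+it}\varphi(W_{j,m}^*bW_{j,n})=\omega_m^{-1+it}\sum_j\omega_j\,\varphi(bW_{j,n}W_{j,m}^*)=\delta_{m,n}\,\omega_m^{it}\varphi(b).
\]
Put $K=(\varphi\otimes\id)\Delta\colon\mc{O}\to\mc{O}$. In Sweedler's notation we obtain
\[
KT^W_{k,l}(1+it)a=\sum_{j,m,n}\omega_j^{2+it}\varphi(W_{j,m}^*a_{(1)}W_{j,n})\,W_{m,k}^*a_{(2)}W_{n,l}=T^W_{k,l}(-1+it)Ka\qquad(a\in\mc{O}).
\]
Moreover $K$ commutes with every $p_\gamma$. Hence $K_\beta=K|_{\mc{O}_\beta}$ solves \eqref{intertwiner} for $z=it$. Since $-\overline{(1+it)}=-1+it$, equation \eqref{duality} shows that $K_\beta^*$ is a solution as well, so its range lies in $E(it)$. Every $a\in\mc{O}_\beta\ominus E(it)$ thus satisfies $Ka=0$, and applying the counit we get $\varphi(a)=0$.
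\end{proof}

\section{Proofs of Theorem B and Corollary C}

\begin{proof}[Proof of Theorem B]
Write $\M=\LL^\infty(\GG)$ and $r_j=\log\rho_j$, and use the symbol $\tau_t$ also for the unitary extension of the scaling automorphism to $\LL^2(\GG)$. After a Fourier transform, $\M\rtimes_\tau\RR$ is the von Neumann algebra on $\LL^2(\RR;\LL^2(\GG))$ generated by $\M$, acting pointwise, and by the unitaries $(\lambda_t\zeta)(u)=e^{itu}\tau_t(\zeta(u))$. The dual flow is implemented by translations.

Each $x\in\M\rtimes_\tau\RR$ commutes with $\LL^\infty(\RR)$. So there is a bounded, strongly measurable function $\xi_x\colon\RR\to\LL^2(\GG)$ such that $x(g\I)=g\xi_x$ for all $g\in\LL^2(\RR)$, and $\xi_{\theta_s(x)}(u)=\xi_x(u+s)$. Here and below functions are identified if they agree almost everywhere. If $a\in\mc{O}$ satisfies $\tau_t(a)=e^{imt}a$ for all $t$, then the operator $\zeta\mapsto\zeta(\cdot+m)a$ commutes with $\M$ and with all $\lambda_t$. Hence
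\[
x(ga)=g\,\xi_x(\cdot+m)\,a\qquad(g\in\LL^2(\RR)).
\]
Such elements $a$ span $\mc{O}$, so $\xi_x$ determines $x$. If $x\in\N$, then $x$ commutes with $U_{j,k}$ and we get
\begin{equation}\label{shift}
U_{j,k}\,\xi_x(u)=\xi_x(u+r_j-r_k)\,U_{j,k}.
\end{equation}

We first construct the state. Let $x\in\N$ and $g_x(u)=\is{\I}{\xi_x(u)}$. Evaluate \eqref{shift} at $u+r_k$, take the inner product with $\rho_kU_{j,k}$ and sum over $j,k$. Unitarity of $U$ and \eqref{kms} give
\begin{equation}\label{balance}
\sum_k\rho_k\,g_x(u+r_k)=\sum_j\rho_j^{-1}g_x(u+r_j).
\end{equation}
Since $\rho_j-\rho_j^{-1}$ and $r_j$ have the same sign, we have $D=\sum_j(\rho_j-\rho_j^{-1})r_j>0$, and the formula
\[
\int g\md\nu=\frac1D\sum_j(\rho_j-\rho_j^{-1})\int_0^{r_j}g(u)\md u
\]
defines an absolutely continuous probability measure $\nu$. Put $\phi(x)=\int g_x\md\nu$. This is a vector state on $\N$, and $\phi(x^*x)=\int\|\xi_x\|^2\md\nu$. The function $s\mapsto\phi(\theta_s(x))$ is Lipschitz, and its derivative is almost everywhere equal to
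\[
\frac1D\sum_j(\rho_j-\rho_j^{-1})\bigl(g_x(s+r_j)-g_x(s)\bigr).
\]
This vanishes by \eqref{balance} and $\sum_j\rho_j=\sum_j\rho_j^{-1}$, so $\phi$ is $\theta$-invariant. If $\phi(x^*x)=0$, then by invariance $\xi_x$ vanishes almost everywhere for each translate of $\nu$. The density of $\nu$ is positive on an interval, so $\xi_x=0$ and $x=0$. Thus $\phi$ is faithful.

Let $(e^{isA})_{s\in\RR}$ be the unitary group induced by $\theta$ on $\mc{K}=\LL^2(\N,\phi)$, and let $\mathsf{E}$ be the spectral measure of $A$. We pass from Theorem A to spectral information as in the theory of smooth operators \cite{Kato}. For a Borel function $\psi$ with $|\psi|\le1$, the map $x\mapsto\int\psi\,\xi_x\md\nu$ extends to a contraction $\Lambda_\psi\colon\mc{K}\to\LL^2(\GG)$. Since $x\mapsto\xi_x$ extends to an isometry $\mc{K}\to\LL^2(\RR,\nu;\LL^2(\GG))$, these contractions have trivial common kernel. Consequently the vectors
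\begin{equation}\label{total}
\Lambda_\psi^*a\qquad(|\psi|\le1,\ \beta\in\Irr(\GG),\ a\in\mc{O}_\beta)
\end{equation}
span a dense subspace of $\mc{K}$. Equation \eqref{shift} implies that for $\eta\in\mc{K}$ and $t\in\RR$
\[
U_{j,k}\,\Lambda_\psi\eta-(\Lambda_\psi\eta)\,\tau_t(U_{j,k})=\Bigl(\Lambda_\psi\bigl(e^{i(r_j-r_k)A}-e^{i(r_j-r_k)t}\bigr)\eta\Bigr)U_{j,k}.
\]
So there is a constant $C_0$ such that $\partial_t(\Lambda_\psi\eta)\le C_0\varepsilon\|\eta\|$ for all $\varepsilon>0$ and all $\eta$ in the range of $\mathsf{E}([t-\varepsilon,t+\varepsilon])$. For $t\notin Z_\beta$, Theorem A now gives $\|p_\beta\Lambda_\psi\mathsf{E}([t-\varepsilon,t+\varepsilon])\|^2\le CC_0\varepsilon$. Taking adjoints, we see that the spectral measure $\mu$ of the vector \eqref{total} satisfies
\begin{equation}\label{density}
\mu([t-\varepsilon,t+\varepsilon])\le CC_0\|a\|^2\varepsilon\qquad(t\notin Z_\beta,\ \varepsilon>0),
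\end{equation}
where $C$ depends on $t$ but not on $\varepsilon$. The singular part of a finite Borel measure on $\RR$ is concentrated on the set where the symmetric derivative is infinite \cite[Theorem 7.15]{Rudin}. Hence the singular part of $\mu$ is concentrated on the countable set $Z_\beta$. As the vectors \eqref{total} span a dense subspace, $A$ has no singular continuous spectrum.

It remains to identify the eigenspaces. Clearly $I_t(\PP)\lambda_t\subseteq\N$, and these elements lie in $\ker(A-t)$. Conversely, for $x\in\N$ the averages $\frac1n\int_0^ne^{-ist}\theta_s(x)\md s$ converge in $\mc{K}$ to the projection of $x$ onto $\ker(A-t)$. Any $\sigma$-weak cluster point $y\in\N$ of these averages represents this projection, so $\theta_s(y)=e^{ist}y$. Then $v=y\lambda_t^*$ is fixed by $\theta$ and hence belongs to $\M$. Since $y$ commutes with $\PP$, we have $v\in I_t(\PP)$. Thus $\ker(A-t)=\overline{I_t(\PP)\lambda_t}$.
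\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\M_n=\LL^\infty(\GG_n)$, and let $\N_n,\phi_n,A_n$ be the objects from the previous proof for $\PP=\M_n$. We identify $\LL^\infty(\GG)\rtimes_\tau\RR$ with the subalgebra of $(\M_1\rtimes\RR)\bar\otimes(\M_2\rtimes\RR)$ generated by $\M_1\bar\otimes\M_2$ and the unitaries $\lambda_t\otimes\lambda_t$. Let $\mathrm{Q}$ be the von Neumann algebra generated by the elements $v_1\lambda_t\otimes v_2\lambda_t$ with $v_n\in I_t(\M_n)$. It is contained in the relative commutant.

Conversely, an element $x$ of the relative commutant belongs to $\N_1\bar\otimes\N_2$ and is fixed by all $\theta_s\otimes\theta_{-s}$. The space of vectors fixed by all $e^{isA_1}\otimes e^{-isA_2}$ is $\bigoplus_t\ker(A_1-t)\otimes\ker(A_2-t)$. By Theorem B, $x$ therefore lies in the closure of $\mathrm{Q}$ in $\LL^2(\N_1\bar\otimes\N_2,\phi_1\otimes\phi_2)$. The modular group of $\phi_n$ commutes with $\theta$, so it preserves each space $I_t(\M_n)\lambda_t$. By Takesaki's theorem \cite[Theorem IX.4.2]{Takesaki} there is a conditional expectation onto $\mathrm{Q}$ preserving $\phi_1\otimes\phi_2$. It fixes $x$, hence $x\in\mathrm{Q}$.

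For the last claim, note that $v_1\otimes v_2\in I_t(\LL^\infty(\GG))$. Under the stated assumptions this space is $\{0\}$ for $t\neq0$ and $\CC\I$ for $t=0$.
\end{proof}

We finish with the example announced in the introduction. Fix $0<q<1$ and let $\M_0=\LL^\infty(\SU_q(2))$. The crossed product by the flip automorphism \cite{Wang} gives a compact quantum group $\GG$ with $\LL^\infty(\GG)=(\M_0\bar\otimes\M_0)\rtimes\mathbb{Z}_2$, in which the flip is implemented by a group-like unitary $g$.

\begin{proposition}\label{example}
Let $\GG$ be as above, let $\pi$ be the fundamental representation of the first copy of $\SU_q(2)$ and let $\PP=\M_0\otimes\I$. Then $\mc{K}_{\mathrm{ac}}\neq\{0\}$. Moreover, for each $0<\alpha\le1$ Theorem A becomes false if the right hand side of \eqref{main} is replaced by $C\|\xi\|^{1-\alpha}\partial_t(\xi)^{1+\alpha}$.
\end{proposition}

\begin{proof}
We have $\M_0=\B(\ell^2)\bar\otimes\LL^\infty(\mathbb{T})$, see e.g.~\cite[Section 4.1]{KSExamples}. The diagonal entries of the fundamental representation lie in $\B(\ell^2)$, and the off-diagonal ones are products of elements of $\B(\ell^2)$ with the canonical unitary $u\in\LL^\infty(\mathbb{T})$ or its adjoint. Thus the scaling group fixes $\B(\ell^2)$, and $\tau_t(u)=e^{imt}u$ with $|m|=2|\log q|$.

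Let $u_1,u_2\in\LL^\infty(\GG)$ be the two copies of $u$, and let $f\in\B(\ell^2)\bar\otimes\B(\ell^2)\subseteq\M_0\bar\otimes\M_0$ be the flip unitary. Then $fg$ commutes with both copies of $\B(\ell^2)$, and $fgu_2=u_1fg$. The unitary $u_1^*u_2$ is $\tau$-invariant and uniformly distributed on $\mathbb{T}$ with respect to $h$. Put $b=\frac1m\arg(u_1^*u_2)$, with the argument taken in $[0,2\pi)$, and write $\lambda_t=e^{itH}$. The operators $b$ and $H$ commute strongly, so $y=e^{ibH}$ is a unitary in the crossed product. It commutes with both copies of $\B(\ell^2)$. From $u_1^*Hu_1=H+m$ we get $yu_1=u_1e^{imb}y=u_2y$. Hence the unitary $x=fgy$ commutes with $\PP$, i.e.~$x\in\N$.

We have $\theta_s(x)=xe^{isb}$, and so $\phi(x^*\theta_s(x))=h(e^{isb})$. The spectral measure of $x$ is therefore the uniform distribution on an interval, and $0\neq x\in\mc{K}_{\mathrm{ac}}$.

If the stronger inequality held, the proof of \eqref{density} would give $\mu([t-\varepsilon,t+\varepsilon])=O(\varepsilon^{1+\alpha})$ for almost every $t$. The spectral measures of all vectors \eqref{total} would then be singular, contradicting $\mc{K}_{\mathrm{ac}}\neq\{0\}$.
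\end{proof}

\end{document}
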